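# Survival of branching processes in random environment with an arbitrary associated random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outside the strongly subcritical regime, sharp asymptotics for the survival probability of a branching process in an i.i.d. random environment have required regularity of the associated random walk $S$: Spitzer's condition, a stable domain of attraction, or a regularly varying tail. We remove these hypotheses. For every nonlattice $S$ that does not drift to $+\infty$, and under conditions only on the offspring law given its mean, we prove
$$\mathbb P(Z_n>0)\sim\kappa\,\mathbb E\exp\big(\min_{k\le n}S_k\big),$$
and we determine when a proper Yaglom limit exists. The main tool is a local limit theorem for random walks conditioned to stay nonnegative which needs no moment or tail assumption.

## 1. Introduction and results

### 1.1 Setting and previous work

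Let $f,f_1,f_2,\dots$ be i.i.d. random probability generating functions with $0<f'(1)<\infty$. Put $f_{k,n}=f_{k+1}\circ\dots\circ f_n$. Let $(Z_n)$ be the branching process in this environment with $Z_0=1$, so that $Z_n$ has conditional generating function $f_{0,n}$. Write
$$X=\log f'(1),\qquad X_k=\log f_k'(1),\qquad S_n=X_1+\dots+X_n,\qquad L_n=\min_{0\le k\le n}S_k .$$
We assume throughout that $X$ is *nonlattice*, that is, not concentrated on any set $c+h\mathbb Z$. We also assume that the process is critical or subcritical: $\liminf S_n=-\infty$ a.s.

Let $\beta$ be the unique minimiser of $\varphi(\theta)=\mathbb Ee^{\theta X}\in(0,\infty]$ on $[0,1]$, and let $\rho=\varphi(\beta)$. Let $\mathbf P$ be the law under which the $f_k$ are i.i.d. with distribution $\rho^{-1}e^{\beta X}d\mathbb P$. If $\beta>0$, then $\mathbf EX=\varphi'(\beta-)/\rho\le0$. So there are six regimes. The table shows the hypotheses on $X$ under which exact survival asymptotics were known.

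| | $S$ oscillates under $\mathbf P$ | $S\to-\infty$ under $\mathbf P$ |
|---|---|---|
| $\beta=0$ | critical: Spitzer's condition [3], or Cauchy domain of attraction [10] | non-Cramér: regularly varying tail [19] |
| $0<\beta<1$ | weakly subcritical: stable domain of attraction [1] | regularly varying density under $\mathbf P$ [4] |
| $\beta=1$ | intermediately subcritical: stable domain of attraction [2] | strongly subcritical: no regularity needed [13, 14] |

Xu [20] treats the same six regimes for exponential functionals of random walks, under hypotheses of the same kinds. For a general $X$, I know only of results on the logarithmic scale, such as $\mathbb P(Z_n>0)^{1/n}\to\rho$ [16].

Our starting point is the theorem of Vatutin and Zheng [19]. They assume that $\mathbb EX=-a<0$, that the variance is finite, and that the tail of $X$ is regularly varying with index less than $-2$ and satisfies a local smoothness condition. They prove $\mathbb P(Z_n>0)\sim K\,\mathbb P(X>an)$. They point out that the usual classification of subcritical processes is not exhaustive. The theorems below cover every nonlattice law of $X$ in all six regimes.

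### 1.2 Results on branching processes

Our assumptions concern only the conditional law of $f$ given $X$, which is the same under $\mathbb P$ and $\mathbf P$. Put $\zeta=f''(1)/(f'(1)+f'(1)^2)$.

**(A)** There are $\delta\in(0,1]$ and $C<\infty$ such that $\mathbb E[\zeta^\delta\mid X]\le C$ a.s.

Call the two regimes with $\beta<1$ and $S\to-\infty$ under $\mathbf P$ the *big-jump regimes*. In these regimes the limiting constant depends on the offspring law in a generation with a huge mean. As in [19] and [4], we ask that this law stabilise.

**(B)** In the big-jump regimes, the following holds for each integer $z\ge1$.

* If $\beta>0$, then $\lim_{x\to\infty}\mathbb E[f(1-te^{-x})^z\mid X=x]$ exists for each $t>0$.
* If $\beta=0$, then $\mathbb E[f(s)^z\mid X=x]$ has a limit $\gamma_z$ as $e^x(1-s)\to\infty$ with $s\in[0,1]$. We set $\gamma_0=1$.

In the other four regimes (B) is void. Both assumptions hold for Poisson offspring and for geometric offspring, whatever the law of $X$.

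**Theorem 1.** *Assume (A). There is $c>0$ such that*
$$c\,\mathbb Ee^{L_n}\le\mathbb P(Z_n>0)\le\mathbb Ee^{L_n}\qquad\text{for all }n.$$
*Assume also (B). Then there is $\kappa\in(0,1]$ such that*
$$\mathbb P(Z_n>0)\sim\kappa\,\mathbb Ee^{L_n}.$$
*Moreover, conditionally on $Z_n>0$, the variable $Z_n$ converges in law to a proper distribution if $\beta>0$, and tends to infinity in probability if $\beta=0$.*

**Theorem 2.** *Assume (A), (B) and $\beta<1$. Then $\mathbb P(Z_n>0)\sim\kappa'\,\mathbb P(L_n\ge0)$ with $0<\kappa'<\infty$. If also $\mathbb EX=-a\in(-\infty,0)$, then*
$$\mathbb P(Z_n>0)\sim\kappa''\sum_{j>n}\frac{\mathbb P(0\le S_j<1)}{j},\qquad 0<\kappa''<\infty. \tag{1}$$
*In the non-Cramér case $\beta=0$, the constant is $\kappa''=aK$, where $K=\sum_{j\ge0}\mathbb E[1-\gamma_{Z_j}]$.*

Here $K$ is the constant of [19], with $\gamma_z$ the $z$-th moment of their variable $\gamma$. Thus their formula becomes valid for every tail with no exponential moment once $\mathbb P(X>an)$ is replaced by $a\sum_{j>n}\mathbb P(0\le S_j<1)/j$.

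A replacement is necessary. With finite variance, Donsker's theorem gives $\mathbb P(L_n\ge0)\ge c\,\mathbb P(X>an-\sqrt n)$ for large $n$. So for the tail $\mathbb P(X>x)\sim e^{-x^\alpha}$ with $\frac12<\alpha<1$, Theorem 2 gives $\mathbb P(Z_n>0)/\mathbb P(X>an)\to\infty$.

Condition (A) is stronger than the logarithmic moment conditions used for regular $X$ in several of the papers above, so our theorems do not formally contain theirs. What is new is that the law of $X$ is unrestricted.

### 1.3 The random walk theorem

Call a walk *balanced* under a law $\mathbf P$ if $\mathbf Ee^{\theta X}\ge1$ for all real $\theta$, the value $\infty$ being allowed. Every oscillating walk is balanced, because $\mathbf Ee^{\theta X}<1$ forces $e^{\theta S_n}\to0$ a.s. So is every walk that drifts to $-\infty$ and has no positive exponential moment. Any walk with steps of both signs becomes balanced after an exponential tilt.

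Put $M_n=\max_{1\le k\le n}S_k$, with $M_0=-\infty$. Let $\tau=\min\{k:S_k<0\}$ and $a_n=\mathbf P(L_n\ge0)$. Define measures on $[0,\infty)$ by
$$U_n(dy)=\mathbf P(L_n\ge0,\ S_n\in dy),\qquad V_n(dy)=\mathbf P(M_n<0,\ -S_n\in dy).$$
By duality, $U=\sum_{n\ge0}U_n$ and $V=\sum_{n\ge0}V_n$ are the renewal measures of the weak ascending and strict descending ladder heights. Write $U(y)=U[0,y]$ and $V(y)=V[0,y]$. Both vanish for $y<0$, and $V(0)=1$.

Call a Borel function $g$ *admissible* if it is Lebesgue-a.e. continuous and $|g(y)|\le Ce^{-\lambda|y|}$ for some $\lambda>0$.

**Theorem 3.** *Let $X$ be nonlattice and balanced under $\mathbf P$, and let $x\ge0$.*

*(a) For every admissible $g$,*
$$\frac{n\,\mathbf E[g(x+S_n);\ x+L_n\ge0]}{\mathbf P(0\le S_n<1)}\longrightarrow V(x)\int_0^\infty g(y)U(y)\,dy .$$

*(b) We have $a_{n+1}\sim a_n$ and $\mathbf P(x+L_n\ge0)\sim V(x)a_n$.*

*(c) If $\mathbf EX=-a\in(-\infty,0)$, then $a_n\sim a\,\mathbf E\tau\sum_{j>n}\mathbf P(0\le S_j<1)/j$.*

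Part (a) was known in stable domains of attraction [18, 1] and for regularly varying tails with negative drift [4, 9]. Part (b) is of interest mainly for negative drift, where it was known under regularity assumptions [5, 8]. For left-continuous lattice walks, assumption-free results of this type come from the hitting time theorem; see [15].

The key new step is Lemma 5, which shows that $\mathbf P(0\le S_n<1)/n$ is always a subexponential sequence.

## 2. Proof of Theorem 3

In this section $X$ is nonlattice and balanced, so it takes both signs. Put
$$p_n=\tfrac12\mathbf Ee^{-|S_n|},\qquad u_n=p_n/n\quad(n\ge1),\qquad u_0=1.$$
The Kolmogorov–Rogozin concentration inequality gives $p_n=O(n^{-1/2})$, so $\sum u_n<\infty$.

Hats denote Laplace transforms. We use the Spitzer–Baxter identities [11, XVIII.3]: for $\lambda>0$ and $0\le s\le1$,
$$\sum_{n\ge0}s^n\hat U_n(\lambda)=\exp\sum_{n\ge1}\frac{s^n}n\mathbf E[e^{-\lambda S_n};S_n\ge0], \tag{2}$$
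$$\sum_{n\ge0}s^n\hat V_n(\lambda)=\frac1{1-\mathbf E[s^\tau e^{\lambda S_\tau};\tau<\infty]}=\exp\sum_{n\ge1}\frac{s^n}n\mathbf E[e^{\lambda S_n};S_n<0]. \tag{3}$$

### 2.1 The unconditioned walk

The first lemma is a form of Stone's ratio limit theorem [17]. We prove it by an exchangeability argument in the tradition of Chung and Erdős.

**Lemma 4.** *We have $p_{n+1}\sim p_n$, and $\mathbf Eg(S_n)/p_n\to\int g$ for every admissible $g$. In particular, $u_n\sim\mathbf P(0\le S_n<1)/n$.*

*Proof.* Let $F$ be bounded and positive with $\log F$ Lipschitz, and put $F_n(x)=\mathbf EF(x+S_n)$. Then $\log F_n$ has the same Lipschitz constant.

Call $(j,y)\in\mathbb Z\times\mathbb R$ a *period* if for each $\varepsilon>0$ there are $C,c>0$ with this property: for all $x$ and all $n\ge|j|$, each of $F_{n+j}(x+y)$ and $F_n(x)$ is at most $e^\varepsilon$ times the other plus $Ce^{-cn}$. The periods form a closed subgroup.

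Take $y$ in the support of $X$. Put $B=(y-\varepsilon,y+\varepsilon)$, $\pi=\mathbf P(X\in B)>0$ and $N=\#\{i\le n:X_i\in B\}$. By exchangeability,
$$\mathbf E[F(x+S_n);X_n\in B]=\mathbf E[F(x+S_n)N/n].$$
The left side is $\pi F_{n-1}(x+y)e^{O(\varepsilon)}$. By Hoeffding's inequality, the right side is $\pi F_n(x)e^{O(\varepsilon)}+O(e^{-cn})$, uniformly in $x$. Hence $(-1,y)$ is a period. Differences of support points generate a dense subgroup of $\mathbb R$, so every $(j,y)$ is a period.

Now let $F^0(x)=\frac12e^{-|x|}$, so that $F^0_n(0)=p_n$. Cramér's theorem on $\mathbb R$ needs no moment assumption [7, Theorem 2.2.3]. Its rate function vanishes at $0$ because $X$ is balanced. Thus $p_n=e^{-o(n)}$. It follows that $F_{n+j}(y)/F_n(0)\to1$ for every $F\ge F^0$ in our class. In particular $p_{n+1}\sim p_n$.

Iterating the periods $(0,\pm1)$ for $F^0$ gives, for every $\varepsilon>0$,
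$$\mathbf P(k\le S_n\le k+1)\le C_\varepsilon e^{\varepsilon|k|}p_n\qquad(k\in\mathbb Z,\ n\ge0).$$
So the measures $\mathbf P(S_n\in\cdot)/p_n$ are vaguely relatively compact, and the tails of their integrals of admissible functions are uniformly small.

Let $\mu$ be a subsequential limit. Apply $F_n(y)/F_n(0)\to1$ to $F^0$ and to $F^0+g$, where $g\ge0$ is Lipschitz with compact support. Subtracting shows that $\mu$ is translation invariant. Since $\mu(F^0)=1$, it is Lebesgue measure. ∎

### 2.2 Subexponentiality

**Lemma 5.** *Let $\Sigma_n(m)=\sum_{k=m}^{n-m}u_ku_{n-k}$. Then $\lim_{m\to\infty}\limsup_{n\to\infty}\Sigma_n(m)/u_n=0$.*

*Proof.* Replacing $X$ by $-X$ does not change $u_n$, so we may assume $\sum\mathbf P(S_n\ge0)/n=\infty$. By (2), $\hat U(\lambda)\to\infty$ as $\lambda\downarrow0$. Fix $\lambda>0$. We compare two bounds on $\hat U_n(\lambda)$.

*Upper bound.* We use the classical cycle identity
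$$\mathbf E\Big[\big(\min_{1\le k\le n}S_k\big)^+e^{-\lambda S_n}\Big]=\frac1n\,\mathbf E[S_n^+e^{-\lambda S_n}]. \tag{4}$$
To check it, suppose $S_n>0$, extend $X_1,\dots,X_n$ periodically, and put $\ell_i=\min_{k\ge i}S_k$. The positive part of the minimum for the $i$-th cyclic shift is $(\ell_{i+1}-S_i)^+=\ell_{i+1}-\ell_i$. These $n$ numbers sum to $\ell_n-\ell_0=S_n$. If $S_n\le0$, every shift contributes zero. Averaging over the shifts gives (4).

Restrict the left side of (4) to the event that $S_k\ge S_1$ for $1\le k\le n$. It becomes $c_\lambda\hat U_{n-1}(\lambda)$, where $c_\lambda=\mathbf E[X^+e^{-\lambda X}]>0$. By Lemma 4, the right side of (4) is asymptotic to $u_n/\lambda^2$. Therefore
$$\limsup_n\frac{\hat U_n(\lambda)}{u_n}\le\frac1{c_\lambda\lambda^2}. \tag{5}$$

*Lower bound.* Put $w_n=\mathbf E[e^{-\lambda S_n};S_n\ge0]/n$, so that $w_n\sim u_n/\lambda$. Fix $J$ and take $m>J$. Split the exponent in (2) into the terms with $n<m$ and those with $n\ge m$. The exponential of the first part has coefficient $\hat U_j(\lambda)$ at $s^j$ for $j\le J$. In the exponential of the second part keep only the quadratic term. This gives
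$$\hat U_n(\lambda)\ge\frac12\sum_{j\le J}\hat U_j(\lambda)\sum_{\substack{k,l\ge m\\k+l=n-j}}w_kw_l .$$
If $m$ is large, then $w_{k-j}\ge u_k/(2\lambda)$ for all $k\ge2m$ and $0\le j\le J$. Each inner sum is then at least $\Sigma_n(2m)/(4\lambda^2)$.

Comparing with (5) and letting $J\to\infty$, we obtain
$$\lim_m\limsup_n\frac{\Sigma_n(m)}{u_n}\le\frac8{c_\lambda\hat U(\lambda)}.$$
As $\lambda\downarrow0$, $c_\lambda$ increases and $\hat U(\lambda)\to\infty$. ∎

Lemma 5 and $u_{n+1}\sim u_n$ give the usual convolution rule (cf. [6]):
$$\frac{x_n}{u_n}\to x,\quad \frac{y_n}{u_n}\to y\quad\Longrightarrow\quad\frac1{u_n}\sum_{k=0}^nx_ky_{n-k}\to x\sum_k y_k+y\sum_k x_k. \tag{6}$$
In particular $u*u\le Cu$. So if $w_n/u_n\to w\in\mathbb R$, then $|w_n^{*r}|\le C_1^ru_n$ for all $r\ge1$. By (6) and dominated convergence,
$$\frac1{u_n}[s^n]\exp\Big(\sum_kw_ks^k\Big)\to w\exp\Big(\sum_kw_k\Big). \tag{7}$$
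Applying (7) to (2) and (3) gives
$$\hat U_n(\lambda)\sim u_n\hat U(\lambda)/\lambda,\qquad\hat V_n(\lambda)\sim u_n\hat V(\lambda)/\lambda\qquad(\lambda>0). \tag{8}$$
By the continuity theorem for Laplace transforms, $V_n(dy)/u_n\to V(y)\,dy$ vaguely.

**Proof of Theorem 3(a).** For $\lambda\ge0$, decomposition at the first time of the minimum gives
$$A_n^\lambda(x):=\mathbf E[e^{-\lambda(x+S_n)};x+L_n\ge0]=\sum_{k=0}^n\hat U_{n-k}(\lambda)\int_{[0,x]}e^{-\lambda(x-y)}V_k(dy). \tag{9}$$
For $\lambda>0$, (6) and Fubini's theorem yield
$$\frac{A_n^\lambda(x)}{u_n}\to\hat U(\lambda)\Big[\int_0^xe^{-\lambda(x-y)}V(y)\,dy+\frac1\lambda\int_{[0,x]}e^{-\lambda(x-y)}V(dy)\Big]=V(x)\frac{\hat U(\lambda)}\lambda .$$
This is the Laplace transform of $V(x)U(y)\,dy$. Hence, after weighting by any $e^{-\lambda y}$, the corresponding finite measures converge weakly. This proves (a). ∎

**Proof of Theorem 3(c).** Put $H=-S_\tau$. Wald's identity gives $\mathbf EH=a\mathbf E\tau<\infty$. Apply (7) to the reciprocal of (3) and sum over times greater than $n$:
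$$\mathbf E[e^{-\lambda H};\tau>n]\sim\frac{1-\mathbf Ee^{-\lambda H}}\lambda\sum_{j>n}u_j .$$
From any starting point $x\ge0$, the overshoot below $0$ exceeds $b$ with probability
$$\int_{[0,x]}\mathbf P(H>x-y+b)\,V(dy)\le V(1)\sum_{i\ge0}\mathbf P(H>b+i).$$
This tends to $0$ as $b\to\infty$, uniformly in $x$. By the Markov property, $\mathbf E[e^{-\lambda H}\mid\tau>n]\to1$ as $\lambda\downarrow0$, uniformly in $n$. Letting $\lambda\downarrow0$ proves (c). ∎

### 2.3 A free endpoint

Let $t_j=\mathbf P(M_{j-1}<0\le S_j)$ and $q=1-\sum_{j\ge1}t_j$. By duality, $a_n$ is the probability that $n$ is a weak ascending ladder epoch. So
$$a_n=\sum_{j=1}^nt_ja_{n-j}\quad(n\ge1),\qquad \mathbf E\tau=\sum_{n\ge0}a_n=1/q. \tag{10}$$
We have $q>0$ exactly when $S\to-\infty$. For $x\ge0$, splitting according to the sign of $S_{k+1}$ gives
$$\mathbf EV(x+X)=\sum_{k\ge0}\mathbf P(M_k<0,\ S_{k+1}\ge-x)=V(x)-q. \tag{11}$$
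Put $h_n(x)=\mathbf P(x+L_n\ge0)$. By (9), $h_n(x)=\sum_kV_k[0,x]\,a_{n-k}$. Since $V_k[0,x]=O(u_k)$, Theorem 3(b) follows from the next lemma.

**Lemma 6.** *We have $a_{n+1}\sim a_n$ and $\lim_m\limsup_na_n^{-1}\sum_{k=m}^nu_ka_{n-k}=0$.*

*Proof.* *Step 1: ratio limits.* Since $a_n\ge\hat U_n(\lambda)$ for every $\lambda>0$, (8) gives $u_n=o(a_n)$. For $x\ge0$ and any $b>0$, Theorem 3(a) gives
$$0\le h_n(x)-h_{n+1}(x)\le\mathbf P(x+S_n\le b,\ x+L_n\ge0)+\mathbf P(X<-b)h_n(x)=O(u_n)+\mathbf P(X<-b)h_n(x).$$
As $h_n(x)\ge a_n$, we get $h_{n+1}(x)\sim h_n(x)$.

*Step 2: subsequential limits.* Choose $y_0>0$ with $\mathbf P(X\ge y_0)>0$. For large $j$,
$$t_j\ge\mathbf P(X\ge y_0)V_{j-1}[0,y_0]\ge cu_j.$$
By (10) and Step 1, $(u*a)_n/a_n$ is bounded. Pass to a subsequence along which it tends to $\sum u_k+d$, where necessarily $d\ge0$. It suffices to prove $d=0$. Suppose $d>0$.

Put $\bar V(x)=\int_0^{x^+}V(y)\,dy$. Since $V_k[0,x]/u_k\to\bar V(x)$, along the subsequence we have
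$$h_{n+i}(x)/a_n\to h(x):=V(x)+d\bar V(x)$$
for every fixed integer $i$. For $x\ge0$ we have $h_{n+1}(x)=\mathbf Eh_n(x+X)$. Bounded convergence on $\{X\le b\}$ therefore gives
$$\psi(x):=\lim_{b\to\infty}\lim_n\frac{\mathbf E[h_{n+i}(x+X);X>b]}{a_n}=h(x)-\mathbf Eh(x+X)\ge0 .$$
In particular $0<\mathbf E\bar V(X)<\infty$. Integrating (11) over $[0,x]$, we find
$$\psi(x)=q+d\big(qx-\mathbf E\bar V(X)\big).$$
Now $\psi(0)\ge0$ forces $q>0$. So $\psi$ is affine on $[0,\infty)$ with slope $dq>0$.

*Step 3: exchangeability rules this out.* Fix a bounded Borel set $B\subset(0,\infty)$ with $\pi=\mathbf P(X\in B)>0$, and put $y=\mathbf E[X\mid X\in B]$. Let $G=\{X_1>b,\ L_n\ge0\}$. Let $n\to\infty$ along the subsequence and then $b\to\infty$. Since $\psi$ is affine,
$$\frac{\mathbf P(G)}{a_n}\to\psi(0),\qquad\frac{\mathbf P(G,\ X_2\in B)}{a_n}\to\pi\psi(y),\qquad\frac{\mathbf P(G,\ X_2\in B,\ X_3\in B)}{a_n}\to\pi^2\psi(2y).$$

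Fix $m$ and let $G'=\{\sum_{i=2}^{m+1}X_i^-\le b\}$. The event $G\cap G'$ is invariant under permutations of $X_2,\dots,X_{m+1}$. Both $G$ and $G'$ are increasing events, so Harris's inequality gives $\mathbf P(G\setminus G')\le\mathbf P(G)(1-\mathbf P(G'))$. Also $\mathbf P(G')\to1$ as $b\to\infty$. Hence the limits above hold for every index, and every pair of distinct indices, in $\{2,\dots,m+1\}$.

Apply the Cauchy–Schwarz inequality on $G$ to $\sum_{i=2}^{m+1}\mathbf 1\{X_i\in B\}$. In the limit,
$$m^2\pi^2\psi(y)^2\le\psi(0)\big(m\pi\psi(y)+m(m-1)\pi^2\psi(2y)\big).$$
Letting $m\to\infty$ gives $\psi(y)^2\le\psi(0)\psi(2y)$. But $\psi(y)^2-\psi(0)\psi(2y)=(dqy)^2>0$. This contradiction shows $d=0$. ∎

## 3. The branching process when $\beta<1$

The walk is balanced under $\mathbf P$. Indeed, if $0<\beta<1$, convexity makes $\beta$ a global minimiser of $\varphi$. If $\beta=0$, convexity gives $\varphi\ge1$ on $[0,\infty)$, and $\varphi(\theta)<1$ for some $\theta<0$ would force $S_n\to+\infty$. All random walk notation now refers to $\mathbf P$.

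### 3.1 Basic estimates

Fix $s\in[0,1)$ and put
$$Y_n=1-f_{0,n}(s),\qquad T_k=e^{S_k}\big(1-f_{k,n}(s)\big)\quad(0\le k\le n).$$
Thus $T_0=Y_n$ and $T_n=(1-s)e^{S_n}$. We use the standard inequality [12]
$$0\le\frac1{1-f(v)}-\frac1{f'(1)(1-v)}\le\frac{f''(1)}{f'(1)^2}\qquad(0\le v<1). \tag{12}$$
These are the first and second moment bounds on the probability of keeping at least one child when each is kept with probability $1-v$. From (12),
$$0\le T_{k-1}^{-1}-T_k^{-1}\le\zeta_k\big(e^{-S_{k-1}}+e^{-S_k}\big).$$
So $T_k$ is nondecreasing in $k$. Since $T_k\le e^{S_k}$,
$$Y_n\le\min\{e^{L_n},(1-s)e^{S_n}\}. \tag{13}$$
By (A) and subadditivity of $t\mapsto t^\delta$, for $i\le l\le n$,
$$\mathbf E[(T_i^{-1}-T_l^{-1})^\delta\mid S]\le C\sum_{k=i}^le^{-\delta S_k},\qquad\mathbf E[T_i^{-\delta}\mid S]\le C\sum_{k=i}^ne^{-\delta S_k}. \tag{14}$$

Write $A_n=A_n^\beta$ and $\sigma_n=\hat U_n(\beta)$, so that $\rho^n\sigma_n=\mathbb P(L_n\ge0)$. If $\beta=0$, then $\sigma_n=a_n$. If $\beta>0$, then $\sigma_n\sim u_n\hat U(\beta)/\beta$. In both cases Section 2 gives
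$$\sigma_{n+1}\sim\sigma_n,\qquad u*\sigma\le C\sigma,\qquad \frac{A_n(x)}{\sigma_n}\to V(x),\qquad A_n(x)\le C_\varepsilon e^{\varepsilon x}\sigma_n\quad(\varepsilon>0). \tag{15}$$
For the last bound, note that the integral in (9) is at most $e^{\varepsilon x}\hat V_k(\varepsilon)\le Ce^{\varepsilon x}u_k$.

For $\alpha>\beta$, decompose at the minimum and use (6) or Lemma 6:
$$\mathbb Ee^{\alpha L_n}=\rho^n\sum_{k=0}^n\hat V_k(\alpha-\beta)\sigma_{n-k}\sim C_\alpha\rho^n\sigma_n,\qquad 0<C_\alpha<\infty. \tag{16}$$

Fix $r\ge0$. Define finite measures on the environment by
$$\nu_n(\xi)=\sigma_n^{-1}\mathbf E[\xi e^{-\beta(r+S_n)};\ r+L_n\ge0]=\frac{\mathbb E[\xi;L_n\ge-r]}{e^{\beta r}\rho^n\sigma_n}.$$
Their masses tend to $V(r)$. Their densities depend only on $S$, so (14) also holds under $\nu_n$. The Markov property, (15) and Theorem 3(a) give
$$\nu_n(e^{-\delta S_k})\le C\frac{\sigma_{n-k}}{\sigma_n}\,\mathbf E[e^{-\delta S_k/2};\ r+L_k\ge0]\le C\frac{u_k\sigma_{n-k}}{\sigma_n}. \tag{17}$$
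By (14) and (15), $\nu_n(Y_n^{-\delta})\le C$. Jensen's inequality then gives $\nu_n(Y_n)\ge c>0$. Taking $s=0$ and using (13) and (16) proves the two-sided bound in Theorem 1.

From now on assume (B). The remaining work is the following statement.

**Proposition 7.** *For every $r\ge0$ and $s\in[0,1)$, the sequence $\nu_n(Y_n)$ converges. If $\beta=0$, its limit does not depend on $s$.*

### 3.2 The end of the path

Fix $m$. Put $T^*=T_{n-m}$ if $\beta>0$, and $T^*=\infty$ if $\beta=0$. By (14), (17) and Lemma 5 or Lemma 6 respectively,
$$\lim_{m}\limsup_n\nu_n\big((1/T_m-1/T^*)^\delta\big)=0. \tag{18}$$

Suppose $\beta>0$. Then $S_n$ is tight under $\nu_n$, by Theorem 3(a). For $i\le n-m$,
$$T^*\le e^{S_n},\qquad0\le T^*-T_i\le e^{2S_n}(1/T_i-1/T^*). \tag{19}$$

We claim that there is a probability measure $\Lambda_m$ on $(0,\infty)$ such that, for all $x\ge0$ and all bounded continuous $g$,
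$$\sigma_n^{-1}\mathbf E[e^{-\beta(x+S_n)}g(e^{x-r}T^*);\ x+L_n\ge0]\to V(x)\Lambda_m(g). \tag{20}$$
By the Markov property, the expectation equals $\mathbf E[\Psi(x+S_{n-m});\,x+L_{n-m}\ge0]$, where
$$\Psi(y)=\mathbf E\big[e^{-\beta(y+S_m)}g\big(e^{y-r}(1-f_{0,m}(s))\big);\ y+L_m\ge0\big].$$
This function is continuous off a countable set, vanishes for $y<0$, and satisfies $|\Psi(y)|\le\|g\|_\infty\rho^{-m}e^{-\beta y}$. So Theorem 3(a) gives (20), with
$$\Lambda_m(g)=\frac{\beta}{\hat U(\beta)}\int_0^\infty\Psi(y)U(y)\,dy.$$
Taking $g=1$ shows that $\Lambda_m$ has mass one.

If $\beta=0$, then (20) holds with $\Lambda_m$ the point mass at $\infty$, by (15).

### 3.3 Proof of Proposition 7 when $S$ oscillates

Here $q=0$, so $V$ is harmonic by (11). For $x\ge0$, let $\mathbf P_x^+$ be the law of the environment that has density $V(x+S_m)\mathbf 1\{x+L_m\ge0\}/V(x)$ on $(f_1,\dots,f_m)$, for each $m$. By (15) and Scheffé's lemma,
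$$\frac{A_{n-m}(r+S_m)}{\sigma_n}\mathbf 1\{r+L_m\ge0\}\to V(r+S_m)\mathbf 1\{r+L_m\ge0\}\quad\text{in }L^1(\mathbf P). \tag{21}$$
That is, on the first $m$ coordinates $\nu_n$ converges to $V(r)\mathbf P_r^+$ in total variation.

**The case $\beta>0$.** We have $Y_n=\Phi_m(T_m)$, where
$$\Phi_m(t)=1-f_{0,m}\big((1-te^{-S_m})^+\big).$$
This function is $1$-Lipschitz with values in $[0,1]$. By (18), (19) and tightness of $S_n$,
$$\lim_m\limsup_n\nu_n\big(|Y_n-\Phi_m(T^*)|\big)=0.$$
For fixed $m$, condition on $f_1,\dots,f_m$ and apply (20) with $x=r+S_m$ and $g=\Phi_m$. Relation (21) provides uniform integrability, so $\nu_n(\Phi_m(T^*))$ converges. Hence $\nu_n(Y_n)$ converges.

**The case $\beta=0$.** Run $Z$ in an environment with law $\mathbf P_r^+$. Let $W$ be the limit of $W_k=e^{-S_k}Z_k$, which is a martingale given the environment $\mathcal E$.

We always have $Y_n\le\mathbf P(Z_m>0\mid\mathcal E)$. On $\{T_m\ge t\}$ we have $Y_n\ge\mathbf E[1-e^{-tW_m}\mid\mathcal E]$. Use (21) and (18), and let $n$, $m$ and $t$ tend to infinity in that order:
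$$V(r)\mathbf P_r^+(W>0)\le\liminf_n\nu_n(Y_n)\le\limsup_n\nu_n(Y_n)\le V(r)\mathbf P_r^+(Z_k>0\text{ for all }k).$$
The outer terms do not depend on $s$. We show that they are equal, following the use of Tanaka's decomposition in [3].

Let $\omega_k$ be the probability, given $\mathcal E$, that the descendants of one individual of generation $k$ have a positive martingale limit. We have
$$\mathbf E[W_n^2\mid\mathcal E]=e^{-S_n}+\sum_{k=1}^n\zeta_k\big(e^{-S_{k-1}}+e^{-S_k}\big).$$
Renewal functions grow at most linearly, so
$$\mathbf E_0^+\sum_ke^{-\delta S_k}=\int e^{-\delta y}V(y)\,U(dy)<\infty.$$
By (A), the martingale is therefore bounded in $L^2$ for $\mathbf P_0^+$-almost every environment. Hence $\omega_0>0$ a.s. under $\mathbf P_0^+$.

Next, under $\mathbf P_x^+$ the walk attains its overall minimum, and the environment after the first such time has law $\mathbf P_0^+$. To see this, let $D$ be a cylinder event and let $N$ be large. Consider the event that $j$ is the first minimum time in $[0,j+N]$ and that the environment after time $j$ lies in $D$. Its $\mathbf P_x^+$-probability is
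$$\frac1{V(x)}\int_{[0,x]}V_j(dy)\,\mathbf E[V(x-y+S_N);\ L_N\ge0,\ D]\ \ge\ \frac{V_j[0,x]}{V(x)}\,\mathbf P_0^+(D).$$
Let $N\to\infty$ and sum over $j$. The lower bounds sum to $\mathbf P_0^+(D)$. The same holds for the complement of $D$, so there is equality.

By the Markov property at time $m$, it follows that
$$\mathbf P_r^+(\omega_k\ge\varepsilon\text{ for some }k\ge m)\ge\mathbf P_0^+(\omega_0\ge\varepsilon)$$
for all $m$ and $\varepsilon>0$. Hence $\limsup_k\omega_k>0$ a.s.

On $\{W=0\}$, Lévy's zero–one law gives
$$(1-\omega_k)^{Z_k}=\mathbf P_r^+(W=0\mid\mathcal E,Z_0,\dots,Z_k)\to1.$$
So on this event $Z_k=0$ eventually. The outer terms are equal. ∎

### 3.4 Proof of Proposition 7 in the big-jump regimes

Here $q>0$. For a large threshold $b$, let $J=\min\{k:X_k>b\}$.

*Step 1: the first big jump is early.* By (11), for $x\ge0$,
$$q_b(x):=V(x)-\mathbf E[V(x+X);X\le b]\downarrow q\qquad(b\to\infty).$$
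Fix $j\ge0$. Let $g$ be a $[0,1]$-valued continuous function, which may depend on $f_1,\dots,f_j$. Write $\{J=j+1\}=\{J>j\}\setminus\{J>j+1\}$, and apply (20) after time $j$ and after time $j+1$. The positions at these times are at most $r+(j+1)b$, so bounded convergence applies:
$$\lim_n\nu_n(g(T^*);J=j+1)=\mathbf E[q_b(r+S_j)\Lambda_m(g);\ J>j,\ r+L_j\ge0]. \tag{22}$$
The integrand is at most $V(r+S_j)\mathbf 1\{r+L_j\ge0\}$, which is integrable by (11). So as $b\to\infty$, the right side of (22) tends to $q\,\mathbf E[\Lambda_m(g);L_j\ge-r]$.

For $g=1$, these limits sum over $j$ to
$$q\sum_jh_j(r)=qV(r)\sum_ja_j=V(r),$$
which is the full limiting mass of $\nu_n$. Hence
$$\lim_{N\to\infty}\limsup_{b\to\infty}\limsup_n\nu_n(J>N)=0. \tag{23}$$

*Step 2: the steps after the jump.* Fix $k>j$. The first inequality in (17), restricted to the event $\{X_{j+1}>b\}$, gives
$$\limsup_n\nu_n(e^{-\delta S_k};J=j+1)\le C\,\mathbf P(X>b).$$
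Use this in (14) for $j+1\le k\le m$, and combine it with (18). We obtain
$$\lim_m\limsup_b\limsup_n\nu_n\big((1/T_{j+1}-1/T^*)^\delta;\ J=j+1\big)=0. \tag{24}$$

*Step 3: the jump itself.* Condition on $S$ and on all $f_k$ with $k\ne j+1$. This determines $T_{j+1}$. The conditional expectation of $Y_n$ is $\Gamma_{j,X_{j+1}}(T_{j+1})$, where
$$\Gamma_{j,x}(t)=\sum_{z\ge1}\mathbf P(Z_j=z\mid f_1,\dots,f_j)\Big(1-\mathbb E\big[f(v)^z\mid X=x\big]\Big|_{v=(1-te^{-S_j-x})^+}\Big).$$
These functions are $1$-Lipschitz in $t$, with values in $[0,1]$. Assumption (B) gives the following.

* If $\beta>0$, then $\Gamma_{j,x}$ converges pointwise as $x\to\infty$, hence locally uniformly, to a $1$-Lipschitz function $\Gamma_j$.
* If $\beta=0$, then $\Gamma_{j,x}(t)\to\Gamma_j(\infty):=\mathbf E[1-\gamma_{Z_j}\mid f_1,\dots,f_j]$ as $x,t\to\infty$.

The speed of convergence depends only on $f_1,\dots,f_j$. By (22), the limiting law of these variables on $\{J=j+1\}$ is dominated by a finite measure independent of $b$ and $m$. So dominated convergence applies to the errors.

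If $\beta>0$, then (19), (24) and tightness of $S_n$ show that $T^*$ is tight, uniformly in $m$, and that $T^*-T_{j+1}$ is negligible on $\{J=j+1\}$. If $\beta=0$, then (24) shows that $T_{j+1}$ tends to infinity in measure on this event. In both cases,
$$\lim_m\limsup_b\limsup_n\big|\nu_n\big(Y_n-\Gamma_j(T^*);\ J=j+1\big)\big|=0. \tag{25}$$

*Step 4: conclusion.* Given $\varepsilon>0$, choose $N$, then $m$, then $b$ large. By (22), (23) and (25), for all large $n$ the number $\nu_n(Y_n)$ is within $\varepsilon$ of the constant
$$q\sum_{j<N}\mathbf E[\Lambda_m(\Gamma_j);L_j\ge-r].$$
Therefore $\nu_n(Y_n)$ converges. If $\beta=0$, the limit is
$$q\sum_{j\ge0}\mathbb E[1-\gamma_{Z_j};\ L_j\ge-r], \tag{26}$$
which does not depend on $s$. ∎

### 3.5 Proof of Theorems 1 and 2 for $\beta<1$

Take $\alpha\in(\beta,1)$. By (13) and (16),
$$\mathbb E[Y_n;L_n<-r]\le e^{-(1-\alpha)r}\,\mathbb Ee^{\alpha L_n}\le Ce^{-(1-\alpha)r}\rho^n\sigma_n. \tag{27}$$
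Together with Proposition 7, this shows that
$$\Theta(s)=\lim_n\frac{\mathbb E[1-s^{Z_n}]}{\rho^n\sigma_n}$$
exists for every $s\in[0,1)$. The two-sided bound gives $0<\Theta(0)<\infty$. By (16) and the identity $\rho^n\sigma_n=\mathbb P(L_n\ge0)$, we get the asymptotics with the constants $\kappa$ and $\kappa'$. Moreover,
$$\mathbb E[s^{Z_n}\mid Z_n>0]\to1-\Theta(s)/\Theta(0).$$

Suppose $\beta=0$. Then $\Theta$ is constant, so $Z_n\to\infty$ in conditional probability. If $\mathbb EX=-a\in(-\infty,0)$, letting $r\to\infty$ in (26) gives $\Theta(0)=qK=K/\mathbf E\tau$. Theorem 3(c) now gives (1) with $\kappa''=aK$.

Suppose $\beta>0$, and take $0<\varepsilon<\beta$. By (13), $Y_n\le(1-s)^\varepsilon e^{(1-\varepsilon)L_n+\varepsilon S_n}$. Hence
$$\mathbb EY_n\le(1-s)^\varepsilon\rho^n\sum_{k=0}^n\hat V_k(1-\beta)\hat U_{n-k}(\beta-\varepsilon)\le C(1-s)^\varepsilon\rho^n\sigma_n,$$
with $C$ independent of $s$. Thus $\Theta(1-)=0$, and the limit law is proper.

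Finally, for $\beta>0$, Lemma 4 gives $\mathbb P(0\le S_j<1)/j\sim c\rho^ju_j$ with $c>0$. Since $\rho<1$ and $u_{j+1}\sim u_j$, the sum over $j>n$ is asymptotic to a positive multiple of $\rho^n\sigma_n$. This gives (1). ∎

## 4. Proof of Theorem 1 for $\beta=1$

Put $S'=-S$, $L'_n=\min_{0\le k\le n}S'_k$ and
$$\tilde Y_k=e^{S'_k}\big(1-f_k\circ\dots\circ f_1(s)\big),\qquad\tilde Y_0=1-s.$$
Changing measure and reversing the environment gives
$$\mathbb E[1-s^{Z_n}]=\rho^n\mathbf E\tilde Y_n,\qquad\mathbb Ee^{L_n}=\rho^n\mathbf Ee^{L'_n}.$$
By (12),
$$0\le\tilde Y_k^{-1}-\tilde Y_{k-1}^{-1}\le\zeta_k\big(e^{-S'_{k-1}}+e^{-S'_k}\big). \tag{28}$$
So $\tilde Y_n$ is nonincreasing, and $\tilde Y_n\le\min\{1-s,e^{L'_n}\}$. It suffices to show that $\mathbf E\tilde Y_n/\mathbf Ee^{L'_n}$ has a positive limit for each $s$, and that this limit tends to $0$ as $s\uparrow1$.

**The case $\mathbf EX<0$.** This is the known strongly subcritical case. The law of large numbers gives $\sum e^{-\delta S'_k}<\infty$ a.s. By (A) and (28), $\tilde Y_n$ decreases to an a.s. positive limit, which is at most $1-s$. Also $e^{L'_n}$ decreases to an a.s. positive limit. Bounded convergence finishes the proof.

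**The case $\mathbf EX=0$.** The walk $S'$ oscillates and is balanced. The random walk estimates (16), (17) and (21) therefore apply to $S'$ under $\mathbf P$, with $\beta$ replaced by $0$ and $\rho$ by $1$. Let $\nu_n$ be the corresponding measures.

By (28), (A) and (17), $\nu_n(\tilde Y_n^{-\delta})\le C$. So $\nu_n(\tilde Y_n)\ge c>0$. Since $\tilde Y_n\le\tilde Y_m\le1$ for $m\le n$, we have
$$0\le\tilde Y_m-\tilde Y_n\le(\tilde Y_n^{-1}-\tilde Y_m^{-1})^\delta.$$
Then (28), (A), (17) and Lemma 6 give $\lim_m\limsup_n\nu_n(\tilde Y_m-\tilde Y_n)=0$. For fixed $m$, $\nu_n(\tilde Y_m)$ converges by (21). Hence $\nu_n(\tilde Y_n)$ converges.

Removing the barrier $r$ as in (27) shows that $\mathbf E\tilde Y_n/\mathbf Ee^{L'_n}$ has a positive limit. Finally, by (16),
$$\mathbf E\tilde Y_n\le(1-s)^{1/2}\,\mathbf Ee^{L'_n/2}\le C(1-s)^{1/2}\,\mathbf Ee^{L'_n},$$
so this limit tends to $0$ as $s\uparrow1$. ∎
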